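\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\allowdisplaybreaks

\begin{document}
\title{Exact Order of Growth for Identification Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the logarithm of the largest number $N^*$ of messages that can be identified in $n$ uses of a discrete memoryless channel with positive transition probabilities. If the probability of missed identification is a constant $\lambda$ and that of false identification is a polynomially small $\delta\le n^{-1/2}$, then
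\[
\log\log N^*=nC+\sqrt{nV}\,\Phi^{-1}(\lambda)+\tfrac32\log n+2\log\delta+O(1).
\]
The converse rests on a class-by-class analysis of soft covering. We also find the $\sqrt n$ term when both error probabilities are fixed. That result extends to Ahlswede's $K$-identification and shows that its capacity for $K=e^{n\kappa}$ is $C-\kappa$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} identification via channels, introduced by Ahlswede and Dueck \cite{AD}, the receiver does not decode. It has one message in mind, unknown to the sender, and must decide whether that message was sent. With a randomized encoder, the number $N$ of messages can grow doubly exponentially in the block-length $n$, and the best value of $\frac1n\log\log N$ tends to the Shannon capacity $C$.

Converses for this problem go through soft covering. Han and Verd\'u \cite{HV} replace the input distribution of each message by a random codebook with nearly the same output distribution, and then count the codebooks. The fewer codewords the argument needs, the better the bound on $N$.

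Among later contributions, \cite{Steinberg} and \cite{Oohama} approximate only the part of the output that has small information density, \cite{Hayashi} gives non-asymptotic bounds in both directions, and \cite{Watanabe} proves a minimax converse and finds the $\sqrt n$ term of $\log\log N$ when the probability of false identification vanishes. These methods are surveyed in \cite{Survey}. For transmission codes over a channel with positive entries, the optimal size is known up to a constant factor \cite{PPV,Pthesis,TT}. To our knowledge, no result of this precision is available for identification over a noisy channel, and even the $\sqrt n$ term has not been determined when both error probabilities are fixed.

Our aim is to close these gaps. The starting point is the method with which Yagli and Cuff \cite{YC} found the exact soft-covering exponent. They sort the codewords by their joint type with the output and treat each class separately. A crowded class contributes its standard deviation, a sparse class contributes its mean, and both estimates are tight. The converses above use the crowded classes and discard the rest. We use the sparse classes too. Since sampled codewords rarely collide there, their mean is a lower bound on the probability of false identification, and this limits how much an encoder can cluster. Carrying that limit over to the classes near the decoding threshold gives Theorem~\ref{thm:main}. Theorem~\ref{thm:K} then treats fixed error probabilities, together with the variant in which the receiver has $K$ messages in mind \cite{Ahlswede}.

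Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:low} and~\ref{sec:up} prove the two directions of Theorem~\ref{thm:main}, Section~\ref{sec:K} proves Theorem~\ref{thm:K}, and Section~\ref{sec:comp} compares both with earlier bounds. The supporting lemmas are in the appendices.

\section{Notation and Definitions}\label{sec:not}

Logarithms are natural, $\Phi$ is the standard normal distribution function, and $d$ is the Hamming distance. The total mass of a measure $\nu$ is $|\nu|$. Let $W$ be a channel between finite alphabets $\cX$ and $\cY$ with capacity $C>0$. Without loss of generality, its rows $W_a$ are distinct and every output letter can occur. For $x\in\cX^n$ we write $W_x=W_{x_1}\times\cdots\times W_{x_n}$.

Let $\Pi$ be the set of capacity-achieving input distributions and $Q^*$ their common output distribution. Recall that $Q^*$ has full support and that $D(W_a\|Q^*)\le C$, with equality on the support of every $P\in\Pi$.

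\begin{definition}[Normal Approximation]
Let $V(P)=\sum_aP(a)\operatorname{Var}_{W_a}[\log(W_a/Q^*)]$ and $V_{\min}=\min_{P\in\Pi}V(P)$. For $\lambda\in(0,1)$,
\begin{align}
\Lambda_n(\lambda)=nC+\max_{P\in\Pi}\Big\{\sqrt{nV(P)}\,\Phi^{-1}(\lambda)\Big\}.\label{eq:Lambda}
\end{align}
\end{definition}

We call $W$ \emph{positive} if all its entries are positive. A positive channel has $V_{\min}>0$, because a row of zero variance would equal $Q^*$.

\begin{definition}[$K$-Identification Code]
A $K$-identification code of size $N\ge K$ with errors $(\lambda_1,\lambda_2)$ consists of distributions $P_1,\dots,P_N$ on $\cX^n$ and a set $\cD_\cK\subset\cY^n$ for each $K$-element set $\cK$ of messages. The outputs $\sigma_j=\sum_xP_j(x)W_x$ must satisfy
\begin{align}
\sigma_j(\cD_\cK)\ge1-\lambda_1\quad(j\in\cK),\qquad \sigma_j(\cD_\cK)\le\lambda_2\quad(j\notin\cK).
\end{align}
The largest size is $N_n^*(\lambda_1,\lambda_2;K)$. The case $K=1$ is ordinary identification, and there we write $\cD_j$ and $N_n^*(\lambda_1,\lambda_2)$.
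\end{definition}

All estimates are for sufficiently large $n$. The letter $c$ denotes a positive constant that may change from line to line, and $f\lesssim g$ means $f=O(g)$. Constants depend only on the channel and on the fixed parameters of the statement being proved.

\section{Exact Order of Growth}\label{sec:main}

\begin{theorem}[Exact Order]\label{thm:main}
Let $W$ be positive, and fix $\lambda\in(0,1)$ and $\beta\ge\frac12$. Uniformly over $n^{-\beta}\le\delta\le n^{-1/2}$,
\begin{align}
\log\log N_n^*(\lambda,\delta)=\Lambda_n(\lambda)+\tfrac32\log n+2\log\delta+O(1).
\end{align}
\end{theorem}

\begin{theorem}[Fixed Error Probabilities]\label{thm:K}
Let $V_{\min}>0$, and fix $\lambda_1,\lambda_2>0$ with $\lambda=\lambda_1+\lambda_2<1$. Uniformly over $1\le K\le n^{-3}e^{\Lambda_n(\lambda)}$,
\begin{align}
\log\log N_n^*(\lambda_1,\lambda_2;K)=\Lambda_n(\lambda)-\log K+O(\log n).
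\end{align}
\end{theorem}

\begin{corollary}[$K$-Identification Capacity]\label{cor:K}
For every discrete memoryless channel, $0\le\kappa<C$, and $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
\begin{align}
\lim_{n\to\infty}\frac1n\log\log N_n^*\big(\lambda_1,\lambda_2;\lceil e^{n\kappa}\rceil\big)=C-\kappa.
\end{align}
\end{corollary}

\begin{rem}
For a positive channel, the largest transmission code with average error $\lambda$ has size $M_n^*(\lambda)=\Theta(\sqrt n\,e^{\Lambda_n(\lambda)})$ \cite{Pthesis,TT}. Theorem~\ref{thm:main} therefore reads
\begin{align}
\log N_n^*(\lambda,\delta)=\Theta\big(n\delta^2M_n^*(\lambda)\big).
\end{align}
At $\delta=n^{-1/2}$, the number of bits that can be identified has the same order as the number of messages that can be transmitted.
\end{rem}

\begin{rem}
In the code of Section~\ref{sec:low}, each message owns about $\delta M_n^*(\lambda)$ codewords. Two messages conflict only if a fraction of order $\delta$ of the codewords of one are badly placed for the other, and each codeword is badly placed with probability $e^{-cn}$. This accounts for the two factors of $\delta$ and the factor of $n$.
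\end{rem}

\begin{rem}
We do not determine the coefficient of $\log n$ when $\delta\gg n^{-1/2}$, when $K>1$, or when $W$ has zero entries.
\end{rem}

\section{Proof of the Lower Bound in Theorem~\ref{thm:main}}\label{sec:low}

As in \cite{AD}, each message gets a random set of codewords and a union of decoding regions. Let $P^*$ attain the maximum in \eqref{eq:Lambda}, and put $\imath(x;y)=\log(W_x(y)/Q^{*n}(y))$. Let $\cT$ be the set of sequences over the support of $P^*$ whose type is within $c_0/\sqrt n$ of $P^*$, where $c_0$ is large enough that $P^{*n}(\cT)\ge\frac12$. Let $\widetilde P$ be $P^{*n}$ conditioned on $\cT$, so that $\widetilde P\le2P^{*n}$.

For $x\in\cT$ and $Y\sim W_x$, the sum $\imath(x;Y)$ has mean $nC$ and variance $nV(P^*)+O(\sqrt n)$. By the Berry--Esseen theorem, for each fixed $L$ there is $\tau=\Lambda_n(\lambda)-O(1)$ such that
\begin{align}
W_x[\imath(x;Y)\le\tau]\le\lambda-L/\sqrt n,\qquad x\in\cT.\label{eq:BE}
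\end{align}
So far we have used only $V_{\min}>0$. For the rest of this section, take $L=1$ and let $W$ be positive.

Since $C>0$, there is a letter $b$ such that $W(b|\cdot)$ is not constant on the support of $P^*$. Let $\cG$ be the set of $y$ in which $b$ occurs at least $\frac n2\min_aW(b|a)$ times. Then $W_x(\cG^c)\le e^{-cn}$ for every $x$. For $y\in\cG$, under the posterior of $X\sim P^{*n}$ given $Y=y$, the variable $\imath(X;y)$ is a sum of independent bounded terms with variance at least $cn$. By Berry--Esseen, it lies in any unit interval with probability $O(n^{-1/2})$. Hence, as in \cite{PPV,Pthesis},
\begin{align}
\widetilde P[\imath(X;y)>\tau]\le2\,\E\big[e^{-\imath(X;y)}1\{\imath(X;y)>\tau\}\,\big|\,Y=y\big]\lesssim e^{-\tau}/\sqrt n.\label{eq:hit}
\end{align}
Choose $M=\lfloor c\,\delta\sqrt n\,e^\tau\rfloor$ so that $M$ times the left side of \eqref{eq:hit} is at most $\delta/4$ for all $y\in\cG$.

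For each message $j$, draw $X_{j1},\dots,X_{jM}$ independently from $\widetilde P$. Let $P_j$ be their empirical distribution, and set
\begin{align}
\cD_j=\bigcup_{l=1}^M\cA(X_{jl}),\qquad\cA(x)=\{y\in\cG:\imath(x;y)>\tau\}.
\end{align}
By \eqref{eq:BE}, $\sigma_j(\cD_j)\ge1-\lambda$ for every realization.

We next show that, for each fixed $x\in\cT$,
\begin{align}
\Pb[W_x(\cD_j)>\delta/2]\le e^{-2c_1n}\label{eq:badx}
\end{align}
with a constant $c_1>0$. Positivity of $W$ gives $H(P^*)>C$. Thus, for a small constant $\gamma>0$, every Hamming ball of radius $\gamma n$ has $\widetilde P$-probability at most $e^{-n(H(P^*)+C)/2}$. It follows that, except with probability $e^{-cn}$, no codeword of $j$ is within distance $\gamma n$ of $x$.

If $d(x,x')>\gamma n$ and $Y\sim W_x$, then $\imath(x';Y)$ has mean $nC-\sum_iD(W_{x_i}\|W_{x_i'})\le nC-cn$. Hoeffding's inequality gives $W_x(\cA(x'))\le e^{-cn}$. Therefore
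\[
\sum_lW_x(\cA(X_{jl}))\,1\{d(x,X_{jl})>\gamma n\}
\]
has mean at most $\delta/4$ and variance at most $e^{-cn}\delta/4$. Chebyshev's inequality and $\delta\ge n^{-\beta}$ now yield \eqref{eq:badx}.

By \eqref{eq:badx} and Markov's inequality, with probability $1-o(1)$ the set $\{x:W_x(\cD_j)>\delta/2\}$ has $\widetilde P$-probability at most $e^{-c_1n}$. Condition on such a $\cD_j$ and let $j'\ne j$. The event $\sigma_{j'}(\cD_j)>\delta$ requires at least $\delta M/2$ codewords of $j'$ to lie in that set. By the Chernoff bound, it has probability at most
\begin{align}
\big(2e^{1-c_1n}/\delta\big)^{\delta M/2}\le\exp(-c_1n\delta M/4).
\end{align}
Take $N=\lfloor\exp(c_1n\delta M/8)\rfloor$. Each $j$ satisfies $\max_{j'\ne j}\sigma_{j'}(\cD_j)\le\delta$ with probability $1-o(1)$, so in some realization at least half of the messages do. These form a code, and
$\log N_n^*(\lambda,\delta)\ge c\,n\delta M\ge c\,\delta^2n^{3/2}e^{\Lambda_n(\lambda)}$.\hfill$\blacksquare$

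\section{Proof of the Upper Bound in Theorem~\ref{thm:main}}\label{sec:up}

Lemma~\ref{lem:ref} in Appendix~\ref{app:pre} assigns to each $x$ a label $\ell(x)$, a distribution $Q_{\ell(x)}$ on $\cY$, and a weight $\omega_{\ell(x)}$. It also declares $x$ regular or irregular. Put
\begin{align}
S(x,y)=\log\frac{W_x(y)}{\omega_{\ell(x)}Q^n_{\ell(x)}(y)},\qquad\bar Q=\sum_\ell\omega_\ell Q_\ell^n,\label{eq:S}
\end{align}
where $|\bar Q|\le1$. The value of $S$ depends only on the joint type of $(x,y)$, and we group joint types by this value.

Fix a large constant $L$, let $\tau=\Lambda_n(\lambda)+O(1)$ be the threshold that Lemma~\ref{lem:ref} gives for $L$, and set
\begin{align}
m=\lceil\delta^2\sqrt n\,e^\tau\rceil,\qquad z=\frac1{\delta\sqrt n}\ge1.
\end{align}
It suffices to show that no code with errors $(\lambda,\delta)$ has $N\ge|\cX|^{2mn}/\delta$ messages. Suppose that one does. In what follows, the constants implied by $\lesssim$ do not depend on $L$, although the required size of $n$ may.

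\subsection{Sampling the Encoder}

Let $J$ be a uniformly chosen message. Given $J$, let $X,X',X_1,X_2,\dots$ be independent with law $P_J$. Let $Y\sim W_X$ and write $S=S(X,Y)$. Since $\Pb[Y\notin\cD_J]\le\lambda$ and $\Pb[S\le\tau]\ge\lambda+L/\sqrt n$,
\begin{align}
\Pb[Y\in\cD_J,\,S\le\tau]\ge\frac L{\sqrt n}+\Pb[Y\notin\cD_J,\,S>\tau].\label{eq:must}
\end{align}
We will show that the left side is $\lesssim n^{-1/2}$, which is a contradiction for large $L$.

Let $F=(X_1,\dots,X_{m'})$, where $m'$ is uniform on $\{m,\dots,2m-1\}$ and independent of everything else. Let $J'$ be a conditionally independent copy of $J$ given $F$, and put $\bar\sigma=\E[\sigma_J|F]$. Since $F$ takes at most $|\cX|^{2mn}$ values,
$\Pb[J=J']\le\sum_f\max_j\Pb[F=f,J=j]\le|\cX|^{2mn}/N\le\delta$. Therefore
\begin{align}
\E[\bar\sigma(\cD_J)]=\E[\sigma_{J'}(\cD_J)]\le2\delta.\label{eq:two}
\end{align}
The random length $m'$ is the correlation-reduction device of \cite{Montanari,RT}. By the chain rule,
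\begin{align}
I(X;X'|F)=\frac1m\sum_{k=m}^{2m-1}I(X;X_{k+1}|X_1,\dots,X_k)\le\frac{n\log|\cX|}m.\label{eq:pin}
\end{align}

\subsection{Crowded Classes: the Standard Deviation}

Let $t_0=\lceil(2\beta+2)\log n\rceil$ and $U_j(y)=\sum_xP_j(x)W_x(y)1\{S(x,y)\le\tau-t_0\}$. We have $e^{\tau-t_0}/m\le n^{-2}$. By Lemma~\ref{lem:soft}, $U_J$ is within expected $\ell_1$-distance $1/n$ of a function of $F$. The same function serves for $U_{J'}$, because $(J',F)$ and $(J,F)$ have the same law. Hence
\begin{align}
\Pb[Y\in\cD_J,\,S\le\tau-t_0]=\E[U_J(\cD_J)]\le\E[U_{J'}(\cD_J)]+\frac2n\le2\delta+\frac2n.\label{eq:deep}
\end{align}
By Lemma~\ref{lem:ref}, the event that $X$ is irregular and $S>\tau-t_0$ has probability at most $e^{-cn}$. What remains of $\{S\le\tau\}$ is the \emph{band} $\cB$, the union of the \emph{layers}
\begin{align}
\cB_t=\{(x,y):x\text{ regular},\ \tau-t-1<S(x,y)\le\tau-t\},\qquad t=0,\dots,t_0-1.
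\end{align}
We use the same symbols for the events that $(X,Y)$ lies in these sets. Lemma~\ref{lem:walk} gives $\Pb[\cB_t]\lesssim n^{-1/2}$. So \eqref{eq:must} and \eqref{eq:deep} already imply
\begin{align}
\Pb[Y\notin\cD_J,\,S>\tau]\lesssim n^{-1/2}\log n.\label{eq:accept}
\end{align}

\subsection{Sparse Classes: the Mean}

We claim that, for every $u>0$,
\begin{align}
\Pb\Big[S>\tau,\ \sigma_J(Y)\ge\frac{u\delta}mW_X(Y)\Big]\lesssim u^{-1/2}+n^{-1/8}.\label{eq:spread}
\end{align}
By monotonicity and $\delta^{1/4}\le n^{-1/8}$, we may assume $u\le\delta^{-1/2}$. Put $w=u\delta/m$ and $\alpha=\Pb[Y\in\cD_J,\ \sigma_J(Y)\ge wW_X(Y)]$. For $l\le m$, define
\begin{align}
\xi_l(y)=\frac{wW_{X_l}(y)}{\sigma_{J'}(y)}\,1\{\sigma_{J'}(y)\ge wW_{X_l}(y)\}\in[0,1].
\end{align}
Bonferroni's inequality gives $1\ge\sum_l\xi_l-\sum_{l<l'}\xi_l\xi_{l'}$, and so
\begin{align}
\sigma_{J'}(\cD_J)\ge\sum_l\sum_{y\in\cD_J}\sigma_{J'}(y)\xi_l(y)-\sum_{l<l'}\sum_{y\in\cY^n}\sigma_{J'}(y)\xi_l(y)\xi_{l'}(y).\label{eq:bonf}
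\end{align}
Given $J'$, the $X_l$ are independent with law $P_{J'}$, and $\E[\xi_l(y)|J']\le w$. The subtracted term thus has mean at most $(mw)^2/2\le\delta/2$.

For the first term, let $Y_l\sim W_{X_l}$ be a fresh channel output, and let $A_j$ be the event $\{Y_l\in\cD_j,\ \sigma_j(Y_l)\ge wW_{X_l}(Y_l)\}$. The mean of the $l$-th summand is at least
\begin{align}
w\,\Pb[A_J\cap A_{J'}]=w\,\E\big[\Pb[A_J|F,Y_l]^2\big]\ge w\alpha^2.
\end{align}
With \eqref{eq:two}, the expectation of \eqref{eq:bonf} gives $2\delta\ge u\delta\alpha^2-\delta/2$. Hence $\alpha\lesssim u^{-1/2}$, and \eqref{eq:spread} follows from \eqref{eq:accept}.

\subsection{The Band: Nearby Codewords}

Let $W^{\rm b}_x(y)=W_x(y)1\{(x,y)\in\cB\}$ and $g_j=\sum_xP_j(x)W_x^{\rm b}$. With $r=\lceil\log^2n\rceil$, define
\begin{align}
g_j^{\rm near}(x,y)=\sum_{x':\,d(x,x')\le r}P_j(x')W_{x'}(y),\qquad
g_j^{\rm far}(x,y)=\sum_{x':\,d(x,x')>r}P_j(x')W^{\rm b}_{x'}(y).
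\end{align}
Then $g_j(y)\le g_j^{\rm near}(x,y)+g_j^{\rm far}(x,y)$ for every $x$. Put $s_j(x,y)=g_j^{\rm near}(x,y)/W_x(y)$. Call an outcome in $\cB_t$ \emph{bad} if
\begin{align}
s_J(X,Y)>e^{t/3}\delta/m\qquad\text{or}\qquad\bar\sigma(Y)<e^{-t/3}\omega_{\ell(X)}Q^n_{\ell(X)}(Y),\label{eq:bad}
\end{align}
and \emph{good} otherwise. For a good outcome in $\cB_t$,
\begin{align}
g_J^{\rm near}(X,Y)\le e^{t/3}\frac\delta m\,e^{\tau-t}\,e^{t/3}\bar\sigma(Y)\le e^{-t/3}z\,\bar\sigma(Y).\label{eq:near}
\end{align}

We show that bad outcomes are rare. The tools are the typical sets $\cE_\zeta(x)$ and the two random walks of Appendix~\ref{app:walk}. With the constant $A$ of Lemma~\ref{lem:walk}, set
\begin{align}
\theta_t=\min\Big\{\frac t6,\frac{\log n}8\Big\},\qquad\zeta=1+\frac{\theta_t}{A+1}.
\end{align}

\emph{First condition in \eqref{eq:bad}.} Fix $j$ and a regular $x$, and put $w=e^{t/3}\delta/m$. Let $\nu$ be the restriction of $W_x$ to those $y\in\cE_\zeta(x)$ with $(x,y)\in\cB_t$ and $s_j(x,y)>w$. From such a $y$, run the upward walk for $k$ steps, where $k_0/2\le k<k_0=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem:walk}(c), the endpoint has $S>\tau$ with probability $1-o(1)$.

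The function $s_j(x,\cdot)$ is a sum of non-negative terms, each depending on at most $r$ coordinates. The walk touches a given term with probability at most $rk_0/n=o(1)$. By Markov's inequality, $s_j$ keeps at least half of its value with probability $1-o(1)$. Consequently,
\begin{align}
\frac{|\nu|}3\le(\nu\bar T)[S>\tau,\ s_j>w/2]\le\frac{e^{A\zeta}}{\sqrt n}\,W_x\big[S>\tau,\ \sigma_j\ge wW_x/2\big],
\end{align}
where the last step uses Lemma~\ref{lem:walk}(a) and $\sigma_j\ge g_j^{\rm near}$. Averaging over $(j,x)$ and applying \eqref{eq:spread} gives
\begin{align}
\Pb\big[\cB_t,\ Y\in\cE_\zeta(X),\ s_J(X,Y)>w\big]\lesssim e^{A\zeta-\theta_t}/\sqrt n.\label{eq:bad1}
\end{align}

\emph{Second condition in \eqref{eq:bad}.} Condition on $F$, so that $Y$ has law $\bar\sigma$. Fix a label $\ell$ and define
\begin{align}
\nu(y)=\Pb\big[\ell(X)=\ell,\ \cB_t,\ Y\in\cE_\zeta(X),\ Y=y\,\big|\,F\big]\,1\{\bar\sigma(y)<e^{-t/3}\omega_\ell Q_\ell^n(y)\}.
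\end{align}
The downward walk is the same for all $x$ with label $\ell$. Averaging Lemma~\ref{lem:walk}(a) over $x$ therefore gives $\nu\bar T\le e^{A\zeta}n^{-1/2}\bar\sigma$.

On $L^2(Q_\ell^n)$, one step of this walk is an average of orthogonal projections that fix the constants. So $\bar T$ is positive semidefinite and fixes the constants. For $h=\nu/Q_\ell^n$, this gives
\begin{align}
|\nu|^2\le\langle h,\bar Th\rangle=\sum_yh(y)(\nu\bar T)(y)\le\frac{e^{A\zeta}}{\sqrt n}\sum_yh(y)\bar\sigma(y)\le\frac{e^{A\zeta-t/3}}{\sqrt n}\,\omega_\ell|\nu|.
\end{align}
Thus $|\nu|\le\omega_\ell e^{A\zeta-t/3}/\sqrt n$. Summing over $\ell$ shows that the bound \eqref{eq:bad1} also holds for the second condition.

Finally, Lemma~\ref{lem:walk}(b) gives $\Pb[\cB_t,\ Y\notin\cE_\zeta(X)]\lesssim e^{-\zeta}/\sqrt n$. By the choice of $\zeta$, and since $t_0=O(\log n)$,
\begin{align}
\Pb[\text{bad}]\lesssim\frac1{\sqrt n}\sum_{t<t_0}e^{-\theta_t/(A+1)}\lesssim\frac1{\sqrt n}.\label{eq:badall}
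\end{align}

\subsection{The Band: Distant Codewords}

Let $\bar g=\E[g_J|F]$ and $G=\bar\sigma+\delta\bar Q$. Since $\bar g\le G$, the number $\Xi=\E\sum_y\bar g(y)^2/G(y)$ is at most $1$. Define the $F$-measurable kernel
\begin{align}
\Gamma(x,x')=1\{d(x,x')>r\}\sum_y\frac{W_x^{\rm b}(y)W_{x'}^{\rm b}(y)}{G(y)}.
\end{align}
Let $\rho<1$ be the largest Bhattacharyya coefficient between two distinct rows of $W$. From $W_x^{\rm b}\le e^\tau\bar Q$ we get $W_x^{\rm b}W_{x'}^{\rm b}\le e^\tau\bar Q\sqrt{W_xW_{x'}}$. Hence $0\le\Gamma\le B$, where $B=e^\tau\rho^r/\delta$.

For distributions $\mu,\mu'$ and $\epsilon\in(0,1]$, the Donsker--Varadhan inequality gives
\begin{align}
\E_\mu\Gamma\le\frac B\epsilon\Big(D(\mu\|\mu')+\log\E_{\mu'}e^{\epsilon\Gamma/B}\Big)\le\frac B\epsilon D(\mu\|\mu')+(1+\epsilon)\E_{\mu'}\Gamma.
\end{align}
Take $\epsilon=1/n$, let $\mu$ be the law of $(X,X')$ given $F$, and let $\mu'$ be the product of its marginals. Then $\E_{\mu'}\Gamma\le\sum_y\bar g(y)^2/G(y)$. Averaging over $F$ and using \eqref{eq:pin},
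\begin{align}
\E\Big[1_\cB\frac{g_J^{\rm far}(X,Y)}{G(Y)}\Big]=\E[\Gamma(X,X')]\le\frac{Bn^2\log|\cX|}m+\Big(1+\frac1n\Big)\Xi\le\Xi+\frac2n.\label{eq:far}
\end{align}
The last step holds because $B/m\le\rho^r\delta^{-3}$, which decays faster than any power of $n$.

\subsection{Assembling the Bounds}

On the event $\cB$, evaluate all functions at $(X,Y)$ and let $\Psi=(g_J-\bar g)^2/(g_JG)$. Then
\begin{align}
\Psi\,1_{\rm good}\le\frac{g_J^{\rm near}}G1_{\rm good}+2\cdot1_{\rm bad}+\frac{g_J^{\rm far}}G-\frac{2\bar g}G+\frac{\bar g^2}{g_JG}.\label{eq:psi}
\end{align}
For good outcomes this follows by expanding the square. For bad outcomes it follows from $\bar g\le G$.

Given $(J,F)$, the law of $Y$ restricted to $\cB$ is $g_J$. So $\E[1_\cB\,\bar g/G]=\Xi$ and $\E[1_\cB\,\bar g^2/(g_JG)]\le\Xi$. By \eqref{eq:far}, the last three terms of \eqref{eq:psi} together contribute at most $2/n$. Using \eqref{eq:near} and \eqref{eq:badall} for the first two,
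\begin{align}
\E[\Psi\,1_{\rm good}]\le z\sum_te^{-t/3}\Pb[\cB_t]+2\Pb[\text{bad}]+\frac2n\lesssim\frac z{\sqrt n}.
\end{align}
If $g_J>4zG$, then $\bar g\le g_J/4$ and $\Psi\ge2z$. Markov's inequality and \eqref{eq:badall} give $\Pb[\cB,\ g_J(Y)>4zG(Y)]\lesssim n^{-1/2}$. On the rest of the band, \eqref{eq:two} gives
\begin{align}
\Pb\big[\cB,\ Y\in\cD_J,\ g_J(Y)\le4zG(Y)\big]\le4z\,\E[G(\cD_J)]\le12z\delta=\frac{12}{\sqrt n}.
\end{align}
Adding \eqref{eq:deep} and the irregular contribution, we obtain $\Pb[Y\in\cD_J,\ S\le\tau]\lesssim n^{-1/2}$. This contradicts \eqref{eq:must} for large $L$. Therefore
\[
\log N_n^*(\lambda,\delta)\le2mn\log|\cX|+\log(1/\delta)=O\big(\delta^2n^{3/2}e^{\Lambda_n(\lambda)}\big).
\]
This completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:K}}\label{sec:K}

In this section $\eta=n^{-1/2}$ and $\lambda=\lambda_1+\lambda_2$.

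\subsection{Lower Bound}

We use the one-probe membership scheme of Buhrman, Miltersen, Radhakrishnan and Venkatesh \cite{BMRV}, in the following form. There is an absolute constant $c_2$ such that, for $0<\eta\le\frac14$, $N\ge\max\{K,2\}$ and $M\ge c_2\eta^{-2}K\log N$, there are distributions $\pi_1,\dots,\pi_N$ on $\{1,\dots,M\}$ and a set $\cA_\cK\subset\{1,\dots,M\}$ for each $K$-element set $\cK$, with
\begin{align}
\pi_j(\cA_\cK)\ge1-\eta\quad(j\in\cK),\qquad\pi_j(\cA_\cK)\le\eta\quad(j\notin\cK).\label{eq:bmrv}
\end{align}
In their language, $\pi_j$ is the law of the probed cell and $\cA_\cK$ is the set of cells that hold a one.

We send the cell index with a code whose errors are almost all detected. Put $q=\lambda_2/\lambda$ and take $\tau$ from \eqref{eq:BE} with $L=3/\min\{q,1-q\}$. Draw $M_0=\lfloor\eta e^\tau/8\rfloor$ codewords from $\widetilde P$. For every $y$ we have $\widetilde P[\imath(X;y)>\tau]\le2e^{-\tau}$. So, when a given codeword is sent, the probability that some other codeword exceeds the threshold has mean at most $\eta/4$. By Markov's inequality, we can keep $M\ge M_0/2$ codewords $x_1,\dots,x_M$ for which it is at most $\eta$.

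Decode $y$ to the least $l$ with $\imath(x_l;y)>\tau$, and let $\cY_0$ be the set of $y$ with no such $l$. For each codeword, a wrong index has probability at most $\eta$, and $\cY_0$ has probability at most $\lambda-L\eta$.

Form $\cY_1\subset\cY_0$ by keeping each point independently with probability $q$. Since $V(P^*)>0$, some letter in the support of $P^*$ has a non-deterministic row, so all atoms of $W_{x_l}$ are at most $e^{-cn}$. Hoeffding's inequality and a union bound give a choice of $\cY_1$ with $|W_{x_l}(\cY_1)-qW_{x_l}(\cY_0)|\le\eta$ for all $l$.

To send $j$, draw $l$ from $\pi_j$ and transmit $x_l$. Let $\cD_\cK$ consist of $\cY_1$ and all outputs decoded into $\cA_\cK$. The two error probabilities are at most
\begin{align}
3\eta+(1-q)(\lambda-L\eta)\le\lambda_1\qquad\text{and}\qquad3\eta+q(\lambda-L\eta)\le\lambda_2.
\end{align}
In \eqref{eq:bmrv} we may take $\log N\ge c\,n^{-3/2}e^{\Lambda_n(\lambda)}/K$, and this exceeds $\log K$ in the stated range of $K$.

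\subsection{Upper Bound}

Take $\tau$ from Lemma~\ref{lem:ref} with $L=4$, and let $m=\lceil ne^\tau\rceil$ and $N'=\lfloor N/K\rfloor$. Suppose that
\begin{align}
\log N'\ge\sqrt n\,\big(mn\log|\cX|/K+1\big).\label{eq:big}
\end{align}
Form $K$ disjoint groups of $N'$ messages and choose $J_i$ uniformly from the $i$-th group, independently for each $i$. For $J=\{J_1,\dots,J_K\}$, let $P_J=\frac1K\sum_iP_{J_i}$, with output $\sigma_J$. Let $F$ consist of $m$ independent samples from $P_J$, and let $J'$ be a conditionally independent copy of $J$ given $F$.

Fano's inequality gives $\Pb[J_i=J_i']\log N'\le I(J_i;F)+\log2$. By independence, $\sum_iI(J_i;F)\le mn\log|\cX|$. Hence \eqref{eq:big} implies
\begin{align}
\E[\sigma_{J'}(\cD_J)]\le\lambda_2+\frac1K\sum_i\Pb[J_i=J_i']\le\lambda_2+\eta.
\end{align}
Apply Lemma~\ref{lem:soft} as in \eqref{eq:deep}, now to all classes with $S\le\tau$. The classes with $S>\tau$ have mass at most $1-\lambda-4\eta$, so
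\begin{align}
1-\lambda_1\le\E[\sigma_J(\cD_J)]\le(1-\lambda-4\eta)+(\lambda_2+\eta)+2\eta=1-\lambda_1-\eta.
\end{align}
Thus \eqref{eq:big} is false, and $\log N\lesssim n^{5/2}e^{\Lambda_n(\lambda)}/K$ in the stated range of $K$.\hfill$\blacksquare$

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Fix $0<\gamma<C-\kappa$. For the lower bound, combine \eqref{eq:bmrv} with any code of rate $C-\gamma$ and vanishing maximal error. For the upper bound, repeat the argument above with $S=\imath$, $\bar Q=Q^{*n}$ and $\tau=n(C+\gamma)$. Chebyshev's inequality gives $W_x[S\le\tau]\to1$ uniformly in $x$, which replaces Lemma~\ref{lem:ref}. Now let $\gamma\to0$.
\end{proof}

\section{Comparisons with the Known Bounds}\label{sec:comp}

\subsection{Ordinary Identification}

The closest earlier work is that of Watanabe \cite{Watanabe}. His minimax converse gives $\log\log N_n^*(\lambda_1,\lambda_2)\le\Lambda_n(\lambda_1+\lambda_2)+O(\log n)$, and he matches its $\sqrt n$ term when $\lambda_2$ vanishes. In the range of Theorem~\ref{thm:main}, $\Lambda_n(\lambda+\delta)=\Lambda_n(\lambda)+O(1)$, so that bound does not distinguish between values of $\delta$. Theorem~\ref{thm:main} finds the dependence on $\delta$ and the coefficient of $\log n$, and leaves a bounded remainder.

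For $K=1$, the upper bound in Theorem~\ref{thm:K} is Watanabe's. The new statement is that it is attained for every split of $\lambda_1+\lambda_2$. A receiver that accepts with probability $\lambda_2$ whenever it would otherwise reject tolerates a decoding error of $\lambda_1/(1-\lambda_2)$. Making the extra acceptances only after a detected failure raises this to $\lambda_1+\lambda_2$.

\subsection{$K$-Identification}

For $K=e^{n\kappa}$, Ahlswede \cite{Ahlswede} showed that the capacity lies between $C-2\kappa$ and $C-\kappa$. Corollary~\ref{cor:K} shows that the upper value is correct. The combinatorial step that removes the factor of two belongs to \cite{BMRV}. We have not seen it applied to this problem before.

\appendices
\section{Reference Measures and Soft Covering}\label{app:pre}

The first lemma adapts the net of output distributions of Tomamichel and Tan \cite{TT}.

\begin{lemma}\label{lem:ref}
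Let $V_{\min}>0$. There are labels $\ell(x)$, distributions $Q_\ell\ge Q^*/2$, weights $\omega_\ell>0$ with $\sum_\ell\omega_\ell\le1$, and a set of regular sequences, all depending on $x$ only through its type, with the following property. For every $\lambda\in(0,1)$ and $L>0$ there is $\tau=\Lambda_n(\lambda)+O(1)$ such that $S$ in \eqref{eq:S} satisfies
\begin{align}
W_x[S(x,Y)\le\tau]\ge\lambda+L/\sqrt n\qquad\text{for all }x\in\cX^n.\label{eq:quant}
\end{align}
If $x$ is regular, then $S(x,Y)$ has variance at least $nV_{\min}/2$ under $W_x$. Otherwise, $W_x[S(x,Y)>\tau-\sqrt n]\le e^{-cn}$.
\end{lemma}

\begin{proof}
Let $P$ be the type of $x$, let $P'\in\Pi$ be nearest to it, and put $\Delta=\|P-P'\|_1$. Let $\cX_0=\{a:D(W_a\|Q^*)<C\}$. Within the simplex, $\Pi$ is defined by the linear equations $PW=Q^*$ and $P(\cX_0)=0$. By Hoffman's theorem \cite{Hoffman}, the distance to a non-empty polyhedron is at most a constant times the violation of its constraints. So $\Delta\lesssim\|PW-Q^*\|_1+P(\cX_0)$. Together with Pinsker's inequality, this gives
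\begin{align}
I(P,W)=\sum_aP(a)D(W_a\|Q^*)-D(PW\|Q^*)\le C-c\Delta^2.\label{eq:quad}
\end{align}
Call $x$ regular if $\Delta\le\Delta_0$, where $\Delta_0$ is a sufficiently small constant.

For regular $x$, let the label be a vector $v\in\mathbb Z^\cY$ with zero sum that is within $1$ of $\sqrt n(PW-Q^*)$ in each coordinate. Put $Q_v=Q^*+v/\sqrt n$, and take $\omega_v$ proportional to $(1+\|v\|_1)^{-|\cY|}$, with total weight $\frac12$ over all zero-sum integer vectors. Then $\|v\|_1\lesssim1+\sqrt n\Delta$ and $D(PW\|Q_v)\lesssim1/n$. The mean of $S(x,Y)$ is
\begin{align}
nI(P,W)+nD(PW\|Q_v)-\log\omega_v\le nC-cn\Delta^2+O(1+\sqrt n\Delta).
\end{align}
Its variance is $n(V(P')+O(\Delta+n^{-1/2}))\ge nV_{\min}/2$. By Berry--Esseen, its $(\lambda+L/\sqrt n)$-quantile is at most
\begin{align}
nC+\sqrt{nV(P')}\,\Phi^{-1}(\lambda)-cn\Delta^2+O(1+L+\sqrt n\Delta)\le\Lambda_n(\lambda)+O(1+L).
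\end{align}
This determines $\tau$.

For irregular $x$, let the label be $P$, with $Q_P=(PW+Q^*)/2$ and $\omega_P=\frac12(n+1)^{-|\cX|}$. By convexity and \eqref{eq:quad}, the mean of $S(x,Y)$ is at most $\frac n2(I(P,W)+C)+O(\log n)\le nC-cn$. Hoeffding's inequality gives the last claim, and with it \eqref{eq:quant}.
\end{proof}

The next lemma is the standard deviation bound of \cite{Hayashi,Oohama,YC}.

\begin{lemma}\label{lem:soft}
Let $\bar Q$ and $U_x$, $x\in\cX^n$, be measures of mass at most $1$ with $U_x\le e^\theta\bar Q$. If $X_1,\dots,X_m$ are independent with law $P$ and $U=\sum_xP(x)U_x$, then
\begin{align}
\E\Big\|\frac1m\sum_{l=1}^mU_{X_l}-U\Big\|_1\le\sqrt{e^\theta/m}.
\end{align}
\end{lemma}

\begin{proof}
At each $y$, the standard deviation of the average is at most $(e^\theta\bar Q(y)U(y)/m)^{1/2}$. Sum over $y$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Random Walks Across the Layers}\label{app:walk}

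Let $W$ be positive. Fix a regular $x$ of type $P$, and write $Q=Q_{\ell(x)}$ and $f(a,b)=\log(W(b|a)/Q(b))$. Thus $S(x,y)$ equals $\sum_if(x_i,y_i)$ plus a term that does not depend on $y$. Let $n_{ab}(y)$ be the number of $i$ with $(x_i,y_i)=(a,b)$, and define
\begin{align}
\cE_\zeta=\cE_\zeta(x)=\Big\{y:\max_{a,b}|n_{ab}(y)-nP(a)W(b|a)|\le\zeta\sqrt n\Big\}.
\end{align}
One step $T$ of a walk on $\cY^n$ picks a coordinate $i$ uniformly and redraws $y_i$ from a distribution $R_{x_i}$. The \emph{downward} walk uses $R_a=Q$, and the \emph{upward} walk uses $R_a\propto W_a^2/Q$. For either walk, put $k_0=\lfloor\sqrt n\rfloor$ and $\bar T=\frac1{k_0}\sum_{k=0}^{k_0-1}T^k$.

\begin{lemma}\label{lem:walk}
There is a constant $A>0$, depending only on $W$, such that the following hold uniformly over regular $x$, unit intervals $\mathcal I$, and $1\le\zeta\le\log n$.
\begin{enumerate}
\item[(a)] If a measure $\nu\le W_x$ is supported on $\{S\in\mathcal I\}\cap\cE_\zeta$, then $\nu\bar T\le e^{A\zeta}n^{-1/2}W_x$ pointwise, for both walks.
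\item[(b)] $W_x[S\in\mathcal I]\lesssim n^{-1/2}$ and $W_x[S\in\mathcal I,\ Y\notin\cE_\zeta]\lesssim e^{-\zeta}n^{-1/2}$.
\item[(c)] Started in $\cE_\zeta$ and run for $k\in[k_0/2,k_0)$ steps, the upward walk increases $S$ by at least $c\sqrt n$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\sum_aP(a)(\E_{R_a}f(a,\cdot)-\E_{W_a}f(a,\cdot))$. The law $R_a$ is the tilt of $W_a$ by $e^{\theta f}$, with $\theta=-1$ for the downward walk and $\theta=1$ for the upward walk. The derivative of the tilted mean in $\theta$ is the tilted variance. Since $f$ is bounded, for $|\theta|\le1$ this is at least a constant times the variance under $W_a$. By regularity, $\gamma\le-c$ for the downward walk and $\gamma\ge c$ for the upward walk.

Each step changes each count $n_{ab}$ by at most one. A path of fewer than $k_0$ steps from $\cE_\zeta$ thus stays in $\cE_{\zeta+1}$. There the increments of $S$ are bounded and have conditional mean $\gamma+O(\zeta/\sqrt n)$. Azuma's inequality gives (c).

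For (a), put $\widetilde T(y,y')=W_x(y')T(y',y)/W_x(y)$. Then
\begin{align}
\frac{(\nu\bar T)(y)}{W_x(y)}\le\frac1{k_0}\sum_{k<k_0}\widetilde T^k\big(y,\{S\in\mathcal I\}\cap\cE_\zeta\big).\label{eq:rev}
\end{align}
The right side vanishes unless $y\in\cE_{\zeta+1}$, and in that case all paths involved stay in $\cE_{\zeta+2}$. The kernel $\widetilde T$ replaces $y_i$ by $b$ with weight
\[
\frac1n\,\frac{R_{x_i}(y_i)}{W(y_i|x_i)}\,W(b|x_i).
\]
On $\cE_{\zeta+2}$ these weights sum to $1+O(\zeta/\sqrt n)$. Normalizing them therefore changes the weight of a path by a factor of at most $e^{O(\zeta)}$.

Under the normalized chain, $S$ has bounded increments with conditional mean $-\gamma+O(\zeta/\sqrt n)$. By Azuma's inequality, $S$ lies in $\mathcal I$ exactly $k$ steps after its first visit with probability $O(e^{-ck})$. The expected number of visits to $\mathcal I$ before time $k_0$ is thus $O(1)$. So the right side of \eqref{eq:rev} is at most $e^{O(\zeta)}/\sqrt n$, which is (a).

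For (b), comparing total masses in (a) gives $W_x[S\in\mathcal I,\ Y\in\cE_1]\lesssim n^{-1/2}$. For an integer $1\le u\le\log n-1$, let $\nu_u$ be the restriction of $W_x$ to $\{S\in\mathcal I\}\cap(\cE_{u+1}\setminus\cE_u)$. The measure $\nu_u\bar T$ is supported outside $\cE_{u-1}$. By (a) and Hoeffding's inequality,
\begin{align}
|\nu_u|\le\frac{e^{A(u+1)}}{\sqrt n}\,W_x(\cE_{u-1}^c)\lesssim\frac{e^{Au-2(u-1)^2}}{\sqrt n}.
\end{align}
Also $W_x(\cE^c_{\lfloor\log n\rfloor})\le n^{-2}$. Summing over $u\ge1$, and over $u\ge\lfloor\zeta\rfloor$, gives the two bounds in (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} R. Ahlswede and G. Dueck, ``Identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, 1989.
\bibitem{HV} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, 1993.
\bibitem{Steinberg} Y. Steinberg, ``New converses in the theory of identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 3, 1998.
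\bibitem{Oohama} Y. Oohama, ``Converse coding theorems for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 2, 2013.
\bibitem{Hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 4, 2006.
\bibitem{Watanabe} S. Watanabe, ``Minimax converse for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 1, 2022, arXiv:2011.14741.
\bibitem{Survey} L. Br\"uche, M. A. Mross, Y. Zhao, W. Labidi, C. Deppe, and E. A. Jorswieck, ``Converse techniques for identification via channels,'' arXiv:2407.04582, 2024.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.
\bibitem{Pthesis} Y. Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
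\bibitem{TT} M. Tomamichel and V. Y. F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 11, 2013.
\bibitem{YC} S. Yagli and P. Cuff, ``Exact exponent for soft covering,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 10, 2019.
\bibitem{Ahlswede} R. Ahlswede, ``General theory of information transfer: Updated,'' \emph{Discrete Appl. Math.}, vol. 156, no. 9, 2008.
\bibitem{Montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, no. 4, 2008.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}, 2012.
\bibitem{BMRV} H. Buhrman, P. B. Miltersen, J. Radhakrishnan, and S. Venkatesh, ``Are bitvectors optimal?'' \emph{SIAM J. Comput.}, vol. 31, no. 6, 2002.
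\bibitem{Hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol. 49, no. 4, 1952.
\end{thebibliography}
\end{document}
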